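# Beyond Gross–Pitaevskii at any density: error bounds on the local density approach for trapped hard spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the error of the local density approximation, built on the exact equation of state, for the ground state of $N$ Bose hard spheres in a harmonic trap of any anisotropy. The only small parameter is $\varepsilon=(b/R)^{2/3}$, where $b$ is the sum of the sphere diameter and the healing length and $R$ is the shortest semiaxis of the cloud. The relative error is at most of order $\varepsilon$ for the energy, $\varepsilon^{1/2}$ for the radii and the smoothed density profile, and $\varepsilon^{1/3}$ for the chemical potential $E_N-E_{N-1}$. The constants are universal, so the bounds hold uniformly from the dilute gas to close packing. The approximation also gives the number of atoms in individual cubes of side $L$, with $b\ll L\ll R$. At low density we obtain the Lee–Huang–Yang shifts of the chemical potential and of the radii with controlled remainders.

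---

Large condensates of alkali atoms call for corrections to the Gross–Pitaevskii (GP) theory. These are usually obtained by inserting the energy of the uniform gas into a local density approximation (LDA) [1,2]. Fabrocini and Polls [3] did so for hard spheres, using both the low density expansion and the hypernetted chain (HNC) energy of a correlated basis function (CBF). They found effects of a few percent at $N\sim10^7$. Such calculations do not control the error of the LDA itself, which has to be smaller than the correction being computed.

Rigorous work on trapped bosons has concentrated on dilute or weakly coupled systems. Lieb, Seiringer and Yngvason derived the GP and Thomas–Fermi (TF) energies and densities to leading order [4]. The next order is known for integrable potentials when $Na$ is fixed, $a$ being the scattering length [5]. For uniform hard spheres, the Lee–Huang–Yang (LHY) formula [6] is now a theorem [7,8]. Away from low density there are limit theorems for slowly varying external fields [9], and quantitative LDA estimates for grand canonical density functionals of fermions and of classical particles [10]. Estimates of the total energy do not give the chemical potential $E_N-E_{N-1}$, because $E_N$ is not known to be convex in $N$. Expansions of this difference have been proved in the mean field limit [11].

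Here we show that the LDA gives all the quantities studied in ref. [3], with power law errors and no restriction on the gas parameter. We combine two methods: *(i)* a comparison with the uniform gas in sliding cubes, which controls the energy and the population of the edge of the cloud; *(ii)* correlation factors acting on the exact ground state, which add or remove one atom at that edge. The second step fixes the chemical potential at every $N$, and this leads to a local statement on the density. Neither condensation nor the absence of a freezing transition is assumed.

***LDA theory.*** We set $\hbar=m=1$ and consider

$$
H=\sum_{i=1}^N\Big[-\tfrac12\nabla_i^2+V(\mathbf r_i)\Big],\qquad V(\mathbf r)=\tfrac12\sum_{\alpha=1}^3\omega_\alpha^2r_\alpha^2,\qquad \omega=\max_\alpha\omega_\alpha . \tag{1}
$$

Admissible wave functions have finite energy and vanish whenever some $r_{ij}<a$. Let $E_N$ be the ground state energy, $\Psi$ any normalized symmetric ground state, and $\rho_1$ its density, with $\int\rho_1=N$. Freezing one coordinate shows that $E_N\ge E_{N-1}$. Trial functions need not be symmetric: taking the root mean square over permutations preserves the density and does not raise the kinetic energy.

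Below, $C$ and $c$ are positive universal constants, which may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

Let $\tau_k(S)$ be the lowest kinetic energy of $k$ spheres whose centers are confined to a cube of side $S$, with $\tau_k=\infty$ if they do not fit. The pressure and energy density of the uniform gas are [12]

$$
P_S(\nu)=\max_{k\ge0}[\nu k-\tau_k(S)],\qquad p(\nu)=\lim_{S\to\infty}\frac{P_S(\nu)}{S^3},\qquad e(n)=\sup_\nu[\nu n-p(\nu)]. \tag{2}
$$

Both $p$ and $e$ are convex, $p(\nu)=\sup_n[\nu n-e(n)]$, and $p=P_S=0$ for $\nu\le0$. Filling space with cubes a distance $a$ apart gives $P_S\le(S+a)^3p$.

Dyson proved that $e(n)\asymp an^2$ for $na^3\le c$ [13]. Convexity and the packing bound $na^3\le6/\pi$ extend the lower bound to all $n$. Since the right derivative $p'$ lies between $p(\nu)/\nu$ and $p(2\nu)/\nu$, it follows that

$$
p(\nu)/\nu\asymp p'(\nu)\asymp\min(\nu/a,\,a^{-3}),\qquad \nu>0. \tag{3}
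$$

The LDA minimizes $\int[e(\rho)+V\rho]$ at $\int\rho=N$. By (2), its solution is

$$
\rho_{LDA}=p'(\mu-V),\qquad E_{LDA}=\mu N-G(\mu),\qquad G(t)=\int p(t-V)\,d\mathbf r, \tag{4}
$$

where $\mu=\mu(N)$ solves $G'(\mu)=N$. If $\Omega(t)\propto t^{3/2}$ is the volume of $\{V<t\}$, then

$$
G'(t)=\int_0^t p'(\nu)\,\Omega'(t-\nu)\,d\nu=\int_0^t p(\nu)\,\Omega''(t-\nu)\,d\nu,\qquad G''(t)=\int_0^t p'(\nu)\,\Omega''(t-\nu)\,d\nu . \tag{5}
$$

Rescaling $\nu$ by $t$ shows that $G'(t)/t^{3/2}$ is nondecreasing. Hence $G(\mu)\le2\mu N/5$, and $\mu(M)/\mu(N)$ lies between $1$ and $(M/N)^{2/3}$.

We write $\Omega=\Omega(\mu)$ and introduce

$$
n_0=\min(\mu/a,\,a^{-3}),\qquad b=a+\mu^{-1/2},\qquad R=\sqrt{2\mu}/\omega,\qquad \varepsilon=(b/R)^{2/3}. \tag{6}
$$

Our only assumption is that $\varepsilon$ is below a small universal constant. From (3) and (5),

$$
N\asymp n_0\Omega,\qquad G(\mu)\asymp G(2\mu)\asymp E_{LDA}\asymp\mu N,\qquad G''(t)\le CN/\mu\quad(t\le2\mu). \tag{7}
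$$

We shall often use $b^{-2}\le\mu$, $\Omega\ge R^3$, and $|\nabla V|\le C\mu/R$ wherever $V\le C\mu$. Since $n_0b^3\ge1$, the number $N\ge c\,\varepsilon^{-9/2}$ is large.

To compare the trap with the uniform gas we use the standard localization of many-body states and average over its position [14]. Let $\chi,\bar\chi\ge0$ be Lipschitz functions with $\chi^2+\bar\chi^2=1$. For a set $A$ of particle labels define

$$
g_A=\prod_{i\in A}\chi(\mathbf r_i)\prod_{i\notin A}\bar\chi(\mathbf r_i),\qquad \sum_Ag_A^2=1 .
$$

This amounts to calling each particle "inner" with probability $\chi^2$. Take a normalized admissible $\Phi$ with density $\rho$ and kinetic energy $T$. Let $k=|A|$, and let $\langle\cdot\rangle$ be the average with weights $\|g_A\Phi\|^2$. Then $\langle k\rangle=\int\chi^2\rho$, and the kinetic energy of the inner particles satisfies

$$
\begin{aligned}
&T[\chi]\equiv\tfrac12\sum_A\sum_{i\in A}\|\nabla_i(g_A\Phi)\|^2=\tfrac12\sum_i\|\nabla_i(\chi(\mathbf r_i)\Phi)\|^2,\\
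&T[\chi]+T[\bar\chi]=T+\tfrac12\int(|\nabla\chi|^2+|\nabla\bar\chi|^2)\rho .
\end{aligned} \tag{8}
$$

With the outer coordinates frozen, $g_A\Phi$ is an admissible function of $k$ particles. If $\chi$ is supported in a cube of side $S$, then for every $\nu$

$$
T[\chi]\ge\langle\tau_k(S)\rangle\ge\nu\langle k\rangle-P_S(\nu). \tag{9}
$$

By a *window* of side $L\ge b$ at $\mathbf z$ we mean the pair $\chi_{\mathbf z}=\cos\theta$, $\bar\chi_{\mathbf z}=\sin\theta$. Here $\theta=0$ on the cube of side $L$ centered at $\mathbf z$, and $\theta$ grows linearly with the maximum-norm distance, reaching and keeping the value $\pi/2$ outside the concentric cube of side $L+2b$. Its weight $w=\int\chi_{\mathbf z}^2$ is at least $L^3$, and $\int|\nabla\chi_{\mathbf z}|^2\le C\mu bL^2$. The cross terms in $T[\chi_{\mathbf z}]$ vanish on integration over $\mathbf z$, so

$$
\frac1w\int T[\chi_{\mathbf z}]\,d\mathbf z\le T+C\mu\frac bL\int\rho . \tag{10}
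$$

Apply (9) and (10) to the state that maximizes (2) at chemical potential $\nu-C\mu b/L$ in a cube whose side tends to infinity. The result is $P_{L+2b}(\nu)\ge L^3p(\nu-C\mu b/L)$. Combining this with $P_S\le(S+a)^3p$ and (3), we obtain

$$
|P_S(\nu)-L^3p(\nu)|\le C\mu n_0bL^2\qquad(L\ge5b,\ \ |S-L|\le2b), \tag{11}
$$

for $\nu$ up to any fixed multiple of $\mu$.

We now use windows of side $\ell=R\sqrt\varepsilon$, for which $b/\ell=\varepsilon$ and $\omega^2\ell^2=2\varepsilon\mu$. They define the smoothed density $\tilde\rho(\mathbf z)=w^{-1}\int\chi_{\mathbf z}^2\rho_1$. The window is even and $V$ is quadratic, so $0\le\int V(\tilde\rho-\rho_1)\le C\varepsilon\mu N$.

Let $U$ be any function with $|U|\le\mu+V$ and $\mu-V+U\le(2\mu-V)_+$, where $u_+=\max(u,0)$. We insert $\nu=\mu-V(\mathbf z)+U(\mathbf z)$ into (9), use $P_{\ell+2b}\le(1+C\varepsilon)wp$, and integrate over $\mathbf z$. By (7) and (10),

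$$
E_N\ge\mu N+\int U\tilde\rho-\int p(\mu-V+U)-C\varepsilon\mu N . \tag{12}
$$

For the upper bound, divide space into cubic cells of side $\ell$ with centers $\mathbf z$. In each cell place the lowest state of $k_{\mathbf z}$ spheres in the concentric cube of side $S=\ell-a$. Taking the root mean square with the inverted state, we may assume that its density is even about $\mathbf z$. Its energy in the trap is then at most $\tau_{k_{\mathbf z}}(S)+k_{\mathbf z}[V(\mathbf z)+C\varepsilon\mu]$.

Let $k_{\mathbf z}$ be a maximizer in $P_S(t-V(\mathbf z))$. We raise $t$ from zero, updating one cell at a time when maximizers jump, and stop as soon as $M=\sum k_{\mathbf z}\ge N$. This happens at some $t\le\Lambda\mu$ with $\Lambda$ universal. Indeed, at $t=\Lambda\mu$ with $\Lambda\ge4$, at least $c\Lambda^{3/2}\Omega/\ell^3$ cells have $t-V(\mathbf z)\ge\mu$. Each of them has $k_{\mathbf z}\ge P_S(\mu)/\mu\ge cn_0\ell^3$, so the total exceeds $N$ for large $\Lambda$. Convexity also gives

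$$
k_{\mathbf z}\le P_S(2\Lambda\mu)/(\Lambda\mu)\le Cn_0\ell^3\le C\varepsilon^{3/2}N ,
$$

so that $M-N\le C\varepsilon N$. Applying (11) to the at most $C\Omega/\ell^3$ cells with $V(\mathbf z)<t$, we find

$$
\begin{aligned}
E_N\le E_M&\le tN-\ell^3\sum_{\mathbf z}p(t-V(\mathbf z))+C\varepsilon\mu N\\
&\le\int\big[e(\rho_{LDA})+V(\mathbf z(\mathbf r))\rho_{LDA}\big]d\mathbf r+C\varepsilon\mu N .
\end{aligned} \tag{13}
$$

Here $\mathbf z(\mathbf r)$ is the center of the cell containing $\mathbf r$, and the second line uses $p(\nu)\ge\nu\rho_{LDA}-e(\rho_{LDA})$ at each point.

The parameter $t$ has dropped out, so we may average over the position of the lattice. This replaces $V(\mathbf z(\mathbf r))$ by $V(\mathbf r)+O(\varepsilon\mu)$. Together with (12) at $U=0$, it proves

$$
|E_N-E_{LDA}|\le C\varepsilon\mu N . \tag{14}
$$

Substituting (14) back into (12) gives

$$
\int U\tilde\rho\le\int\big[p(\mu-V+U)-p(\mu-V)\big]+C\varepsilon\mu N . \tag{15}
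$$

We use this inequality three times.

First take $U=h\,\mathrm{sign}(\tilde\rho-\rho_{LDA})$ with $h=\mu\sqrt\varepsilon$, and subtract $\int U\rho_{LDA}$ from both sides. By convexity, the integral on the right becomes at most $G(\mu+h)+G(\mu-h)-2G(\mu)\le Ch^2N/\mu$. Therefore

$$
\int|\tilde\rho-\rho_{LDA}|\le C\varepsilon^{1/2}N . \tag{16}
$$

Next take $U=(V-\mu)_+$, for which the integral on the right of (15) vanishes. This function is convex, so Jensen's inequality gives

$$
\int(V-\mu)_+\,\rho_1\le\int(V-\mu)_+\,\tilde\rho\le C\varepsilon\mu N . \tag{17}
$$

Integration by parts gives $\omega_\alpha^2\int r_\alpha^2\rho_{LDA}=G(\mu)$. Moreover $\tfrac12\omega_\alpha^2r_\alpha^2\le\mu+(V-\mu)_+$, and smoothing changes $\omega_\alpha^2\int r_\alpha^2\rho_1$ by $O(\varepsilon\mu N)$. Thus (16) and (17) imply

$$
\omega_\alpha^2\int r_\alpha^2\rho_1=G(\mu)\,[1+O(\varepsilon^{1/2})]. \tag{18}
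$$

Finally, let $\eta=K\mu\varepsilon^{1/3}$, and take $U=-\eta$ on $\{V\ge\mu-\eta\}$ and $U=0$ elsewhere. By (3) and (15),

$$
\eta\int_{V\ge\mu-\eta}\tilde\rho\ \ge\int_{V\ge\mu-\eta}p(\mu-V)-C\varepsilon\mu N\ \ge(cK^3-C)\,\varepsilon\mu N .
$$

We fix the constant $K$ so that the bracket exceeds one. Across a window that meets the cloud, $V$ changes by at most $C\mu\sqrt\varepsilon\le\eta$. Hence

$$
\int_{V\ge\mu-2\eta}\rho_1\ge c\,\varepsilon^{2/3}N . \tag{19}
$$

Equations (17) and (19) say that the cloud reaches its LDA edge and that few atoms lie beyond it.

***CBF approach.*** We apply the correlation factor to the exact ground state instead of a mean field state, so no cluster expansion is needed. Let $\mathcal E[\Phi]$ be the unnormalized energy of $\Phi$. For a real, bounded Lipschitz function $F$, testing the Schrödinger equation with the symmetrization of $F^2\Psi$ gives the familiar identity

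$$
\mathcal E[F\Psi]=E_N\|F\Psi\|^2+\tfrac12\sum_i\|\Psi\nabla_iF\|^2 . \tag{20}
$$

To remove an atom, take $F=f(\mathbf r_1)$. Particles $2,\dots,N$ contribute at least $E_{N-1}\|F\Psi\|^2$ to the left side. With $\mu_N=E_N-E_{N-1}$, we get an inequality of the Hoffmann-Ostenhof type [15]:

$$
T[f]+\int Vf^2\rho_1\le\mu_N\int f^2\rho_1+\tfrac12\int|\nabla f|^2\rho_1 . \tag{21}
$$

Let $f=0$ for $V\le\mu-3\eta$ and $f=1$ for $V\ge\mu-2\eta$, with $f$ linear in $V$ in between. Since $R^{-2}\le\mu\varepsilon^3$, we have $|\nabla f|^2\le C\mu^2/(R\eta)^2\le C\mu\varepsilon^{7/3}$. Then (19) and (21) give

$$
\mu_N\ge\mu-3\eta-C\mu\varepsilon^{5/3}.
$$

To add an atom, we place it just outside the edge with a nearest neighbor correlation, a device due to Dyson [13] and used for this purpose in ref. [4]:

$$
\Phi=\phi(\mathbf y)\,f_J\big(\min_i|\mathbf y-\mathbf r_i|\big)\,\Psi(\mathbf r_1,\dots,\mathbf r_N). \tag{22}
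$$

Here $f_J(r)$ is $0$ for $r\le a$, is $1$ for $r\ge2a$, and is linear in between. The normalized orbital $\phi$ is a symmetric tent function of $V$, supported in $\mu+2\eta\le V\le\mu+3\eta$. It satisfies $\phi^2\le C\mu/(\eta\Omega)$ and $\int|\nabla\phi|^2\le C\mu\varepsilon^{7/3}$.

All points within $2a$ of this shell have $V>\mu+\eta$. By (17), the mean number of atoms within $2a$ of $\mathbf y$ obeys

$$
q\equiv\int d\mathbf y\,\phi^2(\mathbf y)\int_{|\mathbf r-\mathbf y|<2a}\rho_1\le\frac{C\mu a^3}{\eta\Omega}\cdot\frac{\varepsilon\mu N}{\eta}\le Cn_0a^3\varepsilon^{1/3}.
$$

This is small at every density, and $\|\Phi\|^2\ge1-q$. At almost every configuration the correlation factor depends on only one of the $\mathbf r_i$. Using (20) at fixed $\mathbf y$, we obtain

$$
E_{N+1}-E_N\le\mu+3\eta+\frac{\int|\nabla\phi|^2+3q/(2a^2)}{1-q}\le\mu+C\mu\varepsilon^{1/3},
$$

because $n_0a\le\mu$. We apply this with $N-1$ in place of $N$, which lowers $\mu$ and changes $\varepsilon$ by a bounded factor. Together with the lower bound, it proves

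$$
|E_N-E_{N-1}-\mu|\le C\mu\varepsilon^{1/3}. \tag{23}
$$

This provides a substitute for convexity in the particle number. There is a universal $C_1$ such that, for all $M\ge0$,

$$
E_M\ge E_N+\mu(M-N)-C_1\mu\varepsilon^{1/3}|M-N| . \tag{24}
$$

For $|M-N|\le\varepsilon^{2/3}N$, sum (23) over the intermediate particle numbers, whose LDA chemical potentials differ from $\mu$ by $O(\mu\varepsilon^{2/3})$. For the other $M$, repeat the derivation of (12) for $M$ particles, with $U=0$ and with the same $\mu$ and $\ell$. This gives $E_M\ge\mu M-G(\mu)-C\varepsilon\mu(M+N)$, and (24) follows from (14).

We also need a bound on the local density. Take windows of side $b$ and let $k_*=\sup_{\mathbf z}\int\chi_{\mathbf z}^2\rho_1$. The support of a window consists of 27 cubes of side $b$. Hence (21), with $f=\chi_{\mathbf z}$ and $\mu_N\le2\mu$, gives $T[\chi_{\mathbf z}]\le C_2\mu k_*$. Equation (9) with $\nu=2C_2\mu$ then yields $C_2\mu k_*\le(4b)^3p(2C_2\mu)$, that is,

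$$
k_*\le Cn_0b^3 . \tag{25}
$$

We can now test the ground state by replacing the contents of one cube, an idea familiar from local laws for classical energy minimizers [16]. The replacement changes the particle number, and (24) controls the effect of this change.

Let $Q$ be a cube with center $\mathbf z$ and side $L$, where $V(\mathbf z)\le2\mu$ and $5b\le L\le R$. Let $\chi$ be its window, and put

$$
\nu=\mu-V(\mathbf z),\qquad D=\mu n_0L^3\Big(\frac bL+\frac LR\Big),\qquad 2C_1\mu\varepsilon^{1/3}\le h\le\mu .
$$

By (25), the support of $\chi$ contains on average at most $Cn_0L^3$ atoms, and its part outside $Q$ at most $Cn_0bL^2$. The gradient term in (8) is therefore at most $CD$. So is the error made by replacing $V$ with $V(\mathbf z)$ for the inner atoms.

Let $k'\le Cn_0L^3$ be a maximizer in $P_{L-2a}(\nu)$. Freezing the inner coordinates in $g_A\Psi$ leaves a function of $N-k$ atoms, all outside $Q$. We multiply it by the lowest state of $k'$ spheres in the concentric cube of side $L-2a$. The product is admissible. Integrating over the frozen coordinates, summing over $A$ and using (8), we get

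$$
\langle E_{N-k+k'}\rangle\le E_N-T[\chi]+\tau_{k'}(L-2a)+V(\mathbf z)(k'-\langle k\rangle)+CD .
$$

With (24), (9) and (11), this becomes

$$
\langle\tau_k(L+2b)-\nu k\rangle+L^3p(\nu)\le\tfrac h2\langle|k-k'|\rangle+CD . \tag{26}
$$

Define $\bar n$ and $\delta\ge0$ by $p(\nu\pm h)-p(\nu)=\pm h\bar n+h\delta$. For every $j$ and both values of $S$ just used, (11) at $\nu\pm h$ gives

$$
\tau_j(S)-\nu j+L^3p(\nu)\ge h|j-\bar nL^3|-h\delta L^3-CD . \tag{27}
$$

For $j=k'$ and $S=L-2a$ the left side is at most $CD$, so $|k'-\bar nL^3|\le\delta L^3+CD/h$. For $j=k$, equations (26) and (27) and the triangle inequality then give

$$
\langle|k-\bar nL^3|\rangle\le3\delta L^3+CD/h .
$$

Convexity implies $|\bar n-p'(\nu)|\le\delta$ and $2\delta\le p'(\nu+h)-p'(\nu-h)$. Also, $k$ exceeds the number $N_Q$ of atoms in $Q$ by at most $Cn_0bL^2$ on average. We conclude that, in the state $\Psi$,

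$$
\Big\langle\Big|\frac{N_Q}{L^3}-\rho_{LDA}(\mathbf z)\Big|\Big\rangle\le2\big[p'(\nu+h)-p'(\nu-h)\big]+Cn_0\frac\mu h\Big(\frac bL+\frac LR\Big). \tag{28}
$$

***Results.*** We first collect what has been proved.

*There is a universal $\varepsilon_0>0$ such that, for all $N$, $a$ and $\omega_\alpha$ with $\varepsilon\le\varepsilon_0$, and for every ground state,*

$$
\begin{gathered}
E_N=E_{LDA}\,[1+O(\varepsilon)],\qquad E_N-E_{N-1}=\mu\,[1+O(\varepsilon^{1/3})],\\
\int r_\alpha^2\rho_1=[1+O(\varepsilon^{1/2})]\int r_\alpha^2\rho_{LDA},\qquad \frac1N\int|\tilde\rho-\rho_{LDA}|=O(\varepsilon^{1/2}).
\end{gathered} \tag{29}
$$

*The local law (28) holds for $V(\mathbf z)\le2\mu$, $5b\le L\le R$ and $2C_1\mu\varepsilon^{1/3}\le h\le\mu$. All constants are independent of $N$, $a$ and the trap.*

In an isotropic trap, let $\bar a=a\sqrt\omega$ be the diameter in oscillator units. Equation (7) gives

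$$
\varepsilon\le C\big[N^{-2/9}+(N\bar a)^{-4/15}\big].
$$

The LDA is thus accurate as soon as $N$ and $N\bar a$ are both large, whatever the density.

In the thermodynamic limit $\omega_\alpha\propto N^{-1/3}$, the quantities $\mu$ and $b$ stay fixed. Let $L\to\infty$ with $L/R\to0$, and then let $h\to0$. Equation (28) shows that $N_Q/L^3$ converges in mean to the LDA density wherever $p'$ is continuous at the local chemical potential. The side $L$ may grow arbitrarily slowly. The excluded values of $\nu$ are the first order transitions of the uniform gas, where the LDA density itself jumps.

The correlated Hartree functional of ref. [3] also contains the gradient term $\frac12\int|\nabla\sqrt\rho|^2$. With the exact $e(n)$, this term raises the minimum by at most $N\sum_\alpha\omega_\alpha/2\le C\varepsilon^{3/2}\mu N$. To see this, convolve $\rho_{LDA}$ with the oscillator ground state density and use the convexity of $e$ and of the gradient term. The energy estimate therefore holds for that functional too.

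We now turn to low density. Theorem 1.1 of ref. [7] and Theorem 1.1 of ref. [8] together state that, for some $\gamma\in(0,\frac12]$,

$$
e(n)=2\pi an^2\Big[1+\frac{128}{15\sqrt\pi}(na^3)^{1/2}+O\big((na^3)^{1/2+\gamma}\big)\Big],\qquad na^3\to0 .
$$

With $y=\nu a^2/4\pi$, the Legendre transform is

$$
p(\nu)=\frac{\nu^2}{8\pi a}\Big[1-\frac{128}{15\sqrt\pi}y^{1/2}+O(y^{1/2+\gamma})\Big].
$$

By (4) and (5), both $G$ and $G'$ are integrals of $p$ against positive weights, so the remainder never has to be differentiated. Let $G_0\propto t^{7/2}$ be the TF form of $G$. Evaluating the beta integrals, now with $y=ta^2/4\pi$, gives

$$
\frac{G}{G_0}=1-\frac{35}{16}\sqrt{\pi y}+O(y^{1/2+\gamma}),\qquad \frac{G'}{G_0'}=1-\frac52\sqrt{\pi y}+O(y^{1/2+\gamma}).
$$

Define $\mu_{TF}$ by $G_0'(\mu_{TF})=N$, and let $x=\mu_{TF}a^2/4\pi$ be the central TF gas parameter. For small $x$, (29) becomes

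$$
\begin{aligned}
E_N/N&=\tfrac57\mu_{TF}\big[1+\tfrac78\sqrt{\pi x}+O(x^{1/2+\gamma}+\varepsilon)\big],\\
E_N-E_{N-1}&=\mu_{TF}\big[1+\sqrt{\pi x}+O(x^{1/2+\gamma}+\varepsilon^{1/3})\big],\\
\frac1N\int r_\alpha^2\rho_1&=\frac{2\mu_{TF}}{7\omega_\alpha^2}\big[1+\tfrac{21}{16}\sqrt{\pi x}+O(x^{1/2+\gamma}+\varepsilon^{1/2})\big].
\end{aligned} \tag{30}
$$

The coefficients are the known LDA ones [1,2]; here they are shown to describe the many-body ground state. In an isotropic trap the gas is dilute for $N\ll\bar a^{-6}$. Within that range, the three shifts dominate their remainders when $N$ is much larger than $\bar a^{-22/7}$, $\bar a^{-58/13}$ and $\bar a^{-4}$, respectively. The errors in (29) do not involve $x$, so any further term established for $e(n)$ carries over to the trap once $\varepsilon$ is below a suitable power of $x$.

Table I compares (30) with the $^{87}$Rb calculation of ref. [3]. The modified GP (MGP) functional printed there lacks the factor $\pi^{-1/2}$ in its LHY term, which may account for its larger shifts. We have not evaluated our constants, and $\varepsilon\approx0.04$ in this example. The table is therefore a comparison, not a certified error bar.

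**Table I.** Shifts from the mean field values for $N=10^7$ and $\bar a=4.33\times10^{-3}$, corresponding to $x=1.6\times10^{-4}$.

| | Chemical potential | Energy | R.m.s. radius |
|---|---|---|---|
| Leading shift in (30) | 2.2% | 1.9% | 1.5% |
| HNC, from Table I of ref. [3] | 1.4% | 1.8% | 1.3% |
| MGP, from Table I of ref. [3] | 2.9% | 2.6% | 2.3% |

The bounds also cover $N\to\infty$ in a fixed trap, where every low density expansion fails. In this limit $\varepsilon\to0$ and $\mu\to\infty$, while $p'$ tends to the close packing density $n_{cp}$. In the isotropic case (29) gives

$$
E_N-E_{N-1}\sim\tfrac12\omega^2\Big(\frac{3N}{4\pi n_{cp}}\Big)^{2/3},\qquad \frac{E_N}{N}\sim\tfrac35(E_N-E_{N-1}),
$$

in place of the GP growth $N^{2/5}$.

In conclusion, the LDA with the exact equation of state gives the energy, chemical potential, radii and local density of trapped Bose hard spheres at all densities. Its accuracy is governed by the ratio $b/R$, with no smallness condition on the gas parameter. For a large enough cloud, the remaining uncertainty in an LDA calculation lies in the uniform gas energy used as input.

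We do not claim that the exponents are optimal. In the dilute gas, the GP edge correction to the energy is only of relative order $(\omega/\mu)^2\ln(\mu/\omega)$ [1], which suggests room for improvement there. Sharper exponents and explicit constants would be needed to certify the percent level effects at $N\sim10^7$.
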